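# Connected projective curves have almost maximal codepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected curve C ⊂ ℙⁿ, n ≥ 3, lies on a complete intersection surface X with X∖C affine. It follows that the local cohomology module of C has codepth at least n−2, one less than the value characterizing set-theoretic complete intersections. We also prove a quasi-cyclicity theorem on projective surfaces that needs no hypothesis on codepth. These results answer four questions of Hartshorne and Polini, in every characteristic.

## 1. Introduction

We work over an algebraically closed field k. A *curve* is reduced and of pure dimension one, with arbitrary singularities. Let C ⊂ ℙⁿ be a connected curve with ideal I ⊂ A = k[x₀,…,xₙ], and put M = H_I^{n−1}(A).

Following Hartshorne and Polini [HP], forms f₁,…,f_s ∈ I are *coregular* for M if each f_j acts surjectively on 0 :_M (f₁,…,f_{j−1}). The *codepth* is the maximal length of such a sequence. A graded module is *quasi-cyclic* if it is a countable increasing union of cyclic graded submodules.

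### Previous results

Building on Hellus [He], Hartshorne and Polini show that codepth n−1 characterizes set-theoretic complete intersections [HP, Theorem 3.1]. They also show that a countably generated module of codepth at least two is quasi-cyclic [HP, Theorem 4.5].

For n = 3 they show that h ∈ I is coregular exactly when V(h)∖C is affine. They ask whether every irreducible curve admits such an h (Questions 7.4 and 7.5), or at least an h for which V(h)∖C is a modification of an affine scheme (Question 7.6). They verify these properties for certain curves, such as ample curves on smooth quadrics and cubics. Question 7.5 is left open even for Vahlen's rational quintic.

They also ask whether H_I²(A/hA) is always quasi-cyclic (Question 7.9). Their results give this when V(h)∖C is a modification of an affine scheme, or when two equations cut out C on V(h) [HP, 5.8, 6.1].

A negative answer to any of these questions would produce a curve that is not a set-theoretic complete intersection. I know of no later work that settles them. The best general results I know are Hartshorne's vanishing theorem H_I^i(A) = 0 for i ≥ n [Ha], and the theorem of Kneser and Eisenbud–Evans that n equations define C [EE].

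### New results

**Theorem A.** *Let C ⊂ ℙⁿ, n ≥ 3, be a connected curve. There are forms f₁,…,f_{n−2} ∈ I such that X = V(f₁,…,f_{n−2}) is a surface and X∖C is affine. For n = 3 one can take X irreducible.*

**Corollary B.** *These forms are coregular for M. The codepth of M is n−1 if C is a set-theoretic complete intersection, and n−2 otherwise.*

Thus Questions 7.4, 7.5 and 7.6 have affirmative answers. Theorem A also strengthens Hartshorne's vanishing theorem: it gives ℙⁿ∖C an affine stratification of length n−2, in the sense of Roth and Vakil [RV].

**Theorem C.** *Let B be a standard graded k-algebra such that X = Proj B is Cohen–Macaulay of pure dimension two. Let C ⊂ X be a closed subset of dimension at most one that meets every irreducible component of X, and let J be its ideal. Then H_J²(B) is quasi-cyclic.*

*In particular, H_I²(A/hA) is quasi-cyclic for every curve in ℙ³ and every nonconstant form h.*

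This answers Question 7.9. Here X may be reducible or nonreduced. Theorem C applies to modules of codepth one, which [HP, Theorem 4.5] does not cover (see §7).

The set-theoretic complete intersection problem itself is not settled here, nor is the quasi-cyclicity of M for n = 3 (Question 7.3).

Throughout, H denotes the hyperplane class and its pullbacks. We use Chevalley's theorem that the target of a finite surjective morphism from an affine variety is affine. Standard facts on positivity and multiplier ideals are in [La].

## 2. A finite cover

The idea for Theorem A is to pass to a finite cover on which one component of the preimage of C is a complete intersection.

Choose coordinates such that x₀, x₁ have no common zero on C. Let Γ be the normalization of one component of C, let 𝓛 be the pullback of 𝒪(1) to Γ, and let d = deg 𝓛. The ring R = ⊕_{j≥0} H⁰(Γ,𝓛^j) is normal of dimension two, hence Cohen–Macaulay. Let s_i ∈ R₁ be the image of x_i. Define

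Z = Proj R[t₂,…,tₙ],  φ = (s₀ : s₁ : s₂+t₂ : … : sₙ+tₙ) : Z → ℙⁿ.

Since R is finite over k[s₀,s₁], the morphism φ is finite and surjective. The variety Z is normal and Cohen–Macaulay, and Hⁿ = d. It is smooth outside Λ = V(R₊) ≅ ℙ^{n−2}, and Λ is disjoint from φ⁻¹(C). We identify Γ with V(t₂,…,tₙ) ⊂ φ⁻¹(C).

By the Fulton–Hansen theorem [FH], the preimage of an irreducible curve under a finite surjection from an irreducible variety to ℙⁿ is connected. Apply this to each component of C. Since C is connected,

**φ⁻¹(C) is connected.**  (1)

## 3. Proof of Theorem A for n = 3

**Lemma 1.** *Let Y be a normal integral projective surface and D ⊂ Y a connected closed subset. If Y° = Y∖D is quasi-affine, then it is affine.*

*Proof.* Embed Y° as an open subset of a normal affine surface Y₁, with normal projective completion Y₂. Let Y₃ be the normalized graph of the birational map Y ⇢ Y₂. Then Y₃∖Y° is the preimage of both D and Y₂∖Y°. It is connected by Zariski's main theorem, so Y₂∖Y° is connected. Hence Y₁∖Y° has no isolated points. By Nagata's theorem [Na, Theorem 5], the complement of a curve in a normal affine surface is affine. ∎

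Let W = V(t₂z₁ − t₃z₀) ⊂ Z × ℙ¹ be the blow-up of Γ. It is an integral Cohen–Macaulay threefold, smooth outside the line Λ. Let E = Γ × ℙ¹ be the exceptional divisor. Let F = H − E be the pullback of 𝒪_{ℙ¹}(1). Then H + F is ample.

By (1), the preimage of C in W is connected. Write it as E ∪ C′, where C′ is a possibly empty curve with no component in E. Every connected component of C′ meets E.

Choose ℓ > 0 such that the sections of 𝓘_{C′}(ℓH+ℓF) generate this sheaf and define an immersion of W∖C′. Fix m > 2ℓ, and put P = z₀^m and Q = z₁^m. For four general such sections a₀,…,a₃, define

Y = V(a₀P³ + a₁P²Q + a₂PQ² + a₃Q³) ⊂ W.

Since W has dimension three, the a_i have no common zero outside C′.

**Y is normal and integral.** Its linear system generates 𝓘_{C′} and defines an immersion outside C′. By Bertini's theorem, Y is smooth outside C′ ∪ Λ. It meets Λ in a finite set. It is also smooth at a prescribed smooth point of C′ on each component of C′. Thus Y is Cohen–Macaulay with finitely many singular points, hence normal. It is connected because it is an ample divisor.

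**The boundary is connected.** The divisor Y ∩ E is ample on E, so it is connected and maps onto Γ. It contains C′ ∩ E. Therefore D = (Y ∩ E) ∪ C′, which is the preimage of C in Y, is connected and maps onto C.

**Y° = Y∖D is quasi-affine.** For j = 0, 1, 2 the equation of Y gives

σ_j := (a₀P^j + … + a_jQ^j)/Q^{j+1} = −(a_{j+1}P^{2−j} + … + a₃Q^{2−j})/P^{3−j}.

Since P and Q have no common zero, σ_j is a regular section of 𝒪_Y(ℓH+(ℓ−m)F). Setting σ_{−1} = σ₃ = 0, we have

a_j = Qσ_j − Pσ_{j−1}  (0 ≤ j ≤ 3).

So the σ_j have no common zero on Y°. Outside E we have F ≅ H, so 𝒪_{Y°}((2ℓ−m)H) is globally generated.

On the other hand, H is ample on Y°, since Y° is finite over ℙ³∖C. As m > 2ℓ, the sheaf 𝒪_{Y°} is the tensor product of an ample line bundle and a globally generated one. It is therefore ample, which means that Y° is quasi-affine.

By Lemma 1, Y° is affine. The image X ⊂ ℙ³ of Y is an irreducible surface containing C, and Y° → X∖C is finite and surjective. Hence X∖C is affine. ∎

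## 4. Proof of Theorem A for n ≥ 4

Put r = n−3. The secant variety of C has dimension at most three. So in general coordinates the projection (x₀:x₁:x₂:x₃) is defined and injective on C. Let C₀ ⊂ ℙ³ be the image, with ideal I₀.

Suppose first that char k = p > 0. The standard Frobenius argument applies. Since C → C₀ is a finite universal homeomorphism, for a large power q of p there are forms p_i(x₀,…,x₃) with x_i^q − p_i ∈ I for 4 ≤ i ≤ n. Choose h ∈ I₀ by §3, and put

X = V(h, x₄^q − p₄, …, xₙ^q − pₙ).

Then X maps finitely and bijectively onto V(h) ⊂ ℙ³, and the preimage of C₀ is C. Hence X∖C is affine.

**For the rest of §4, assume char k = 0.** We construct a normal complete intersection threefold containing C, and then find the surface on a cover of it.

### 4.1. Forms with high weighted order along C

**Lemma 2.** *There is an integer μ > 0 such that, for every t ≥ n, there is an ideal sheaf 𝒥_t on ℙⁿ with these properties:*

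1. *its zero set is C;*
2. *𝒥_t(μt) is globally generated;*
3. *𝒥_t ⊂ (I₀ + I^μ)^{t−n+1} at the generic points of C.*

*Proof.* Let P′ → ℙ³ be a log resolution of I₀. Write I₀𝒪_{P′} = 𝒪(−D₀) and T = (D₀)_red. The normal crossing divisor T is seminormal, so the finite bijection (T ×_{C₀} C)_red → T is an isomorphism. Thus T → C₀ lifts to C.

Blow up the centre of projection in ℙⁿ, and pull the resulting ℙ^r-bundle over ℙ³ back to P′. Call the result P″. On P″ we have H = H₀ + S, where H₀ comes from ℙ³ and S is the divisor over the centre.

The lift T → C gives a section T′ ⊂ P″ over T. This section is the set-theoretic preimage of C, and it is disjoint from S. Locally its ideal is (τ, y₄,…,yₙ). Here τ defines T, and y_i = x_i − ψ_i, where ψ_i is a local extension of x_i|_T to P′. The local sections y_i of H are well defined modulo τ.

Choose μ at least as large as all multiplicities in D₀, and such that I₀(μ) is globally generated. Let P̃ → P″ be a log resolution of both 𝓘_{T′} and 𝒪(−D₀) + 𝓘_{T′}^μ. Write the pullback of the latter ideal as 𝒪(−E). On P̃ we then have D₀ = E + K with K effective.

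We claim that L = μH − E is nef. We have

L ∼ μS + (μH₀ − D₀) + K,

and the middle term is globally generated. So it suffices to check nefness on S and on K. On S we have L = μH.

At a point of K, let η generate 𝓘_{T′}𝒪_{P̃}. By Nakayama's lemma, η^μ generates 𝒪(−E) there. Since τ^μ ∈ 𝒪(−E−K), the function τ/η vanishes on K_red. Hence the restrictions of the y_i/η to K_red have no common zero, and do not depend on the extensions ψ_i. The y_i^μ therefore define global sections generating L|_{K_red}. This proves the claim.

Let β : P̃ → ℙⁿ be the natural birational morphism, and put

𝒥_t = β_*𝒪(K_{P̃/ℙⁿ} − tE).

This ideal is trivial outside C. Kawamata–Viehweg vanishing, in its absolute and relative forms, gives H^i(𝒥_t(j)) = 0 for i > 0 and j ≥ μt − n. So 𝒥_t is μt-regular, which proves property 2.

Near a generic point of C, the map C → C₀ is an isomorphism, so the ψ_i can be taken from ℙ³. There I = I₀ + (y₄,…,yₙ). Since τ^μ ∈ 𝒪(−D₀), it follows that 𝒪(−E) = (I₀ + I^μ)𝒪_{P̃} over this neighbourhood. Thus 𝒥_t agrees there with the multiplier ideal of (I₀ + I^μ)^t. Skoda's theorem, 𝒥(𝔞^t) ⊂ 𝔞^{t−n+1}, gives property 3, and hence property 1. ∎

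### 4.2. A threefold and its cover

Fix t ≥ n so large that

(μ+1)(t−n+1)^r > μt^r.  (2)

Take general f₁,…,f_r ∈ H⁰(𝒥_t(μt)). Put V = V(f₁,…,f_r) and Z′ = φ⁻¹(V). Both are connected Cohen–Macaulay threefolds, because their defining graded rings are Cohen–Macaulay of dimension four. By Bertini's theorem, V is smooth outside C, and Z′ is smooth outside the one-dimensional set φ⁻¹(C) ∪ (Λ ∩ Z′). So both are normal and integral.

By injectivity of the projection on C, the subvariety V(t₂,t₃) ⊂ Z meets φ⁻¹(C) exactly in Γ. By the same arguments as above, Γ′ = Z′ ∩ V(t₂,t₃) is connected, one-dimensional, disjoint from Λ, and smooth outside Γ. Hence every component of Γ′ meets Γ.

Blow up (t₂,t₃) on Z′. Then blow up

𝔟 = (t₂,t₃) + (t₄,…,tₙ)^μ,

and resolve using centres lying over C. We obtain a normal projective threefold W, smooth along the preimage 𝓔 of C, such that 𝓔 = ⋃E_i is a simple normal crossing divisor. By (1) and Zariski's main theorem, 𝓔 is connected.

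**(a) Every closed integral surface in W meets 𝓔.**

Suppose one does not. If its image in V is a surface, that image lies in the smooth locus and is therefore a Cartier divisor. But Pic V = ℤH by the Grothendieck–Lefschetz theorem, so the image meets C. If the image is not a surface, then the surface maps onto a component of Γ′, which meets Γ. Both cases are contradictory.

**(b) There are a divisor N supported on 𝓔 and an ample divisor G on W with N²G > 0. Moreover, G is a multiple of H plus a divisor exceptional over Z′.**

Write 𝔟𝒪_W = 𝒪(−N) and (t₂,t₃)𝒪_W = 𝒪(−N−K), with K effective. The classes

L = μH − N,  F = H − N − K

are globally generated. We have F² = 0 and H²N = H²K = 0. Using K = L − (μ−1)H − F and KLF ≥ 0, we get

N²F = (H−K)²F ≥ H³ − (μ+1)HKF = (μ+1)HNF − μH³.

Also HNF = −HN² + HKL ≥ −HN² = d·e, where e is the Samuel multiplicity of 𝔟 in 𝒪_{Z′,Γ}.

The elements t₂,…,tₙ are regular parameters of 𝒪_{Z,Γ}, so 𝔟 has multiplicity μ^r in that ring. We have I₀𝒪_Z ⊂ (t₂,t₃) and I𝒪_Z ⊂ (t₂,…,tₙ). So Lemma 2 gives f_i ∈ 𝔟^{t−n+1}𝒪_{Z,Γ}. Dividing by a parameter in 𝔟^s multiplies the multiplicity by at least s [Ma, Theorem 14.9]. Thus e ≥ μ^r(t−n+1)^r.

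Finally H³ = d(μt)^r, so (2) gives N²F > 0. Choose an ample divisor G₀ on W of the form aH plus an exceptional divisor. Then G = G₀ + bF satisfies (b) for b ≫ 0.

### 4.3. The last equation

The symmetric matrix (E_iE_jG) has nonnegative off-diagonal entries. It is irreducible because 𝓔 is connected, and it has a positive eigenvalue by (b). By the Perron–Frobenius theorem and rational approximation, there are positive integers c_i such that D = Σc_iE_i satisfies

D·E_i·G > 0 for all i.  (3)

Take a general pencil in |mG|, with m ≫ 0. Its base locus is an irreducible curve meeting 𝓔. On each smooth surface E_i it induces a Lefschetz pencil.

Every member of this induced pencil is irreducible. Indeed, a member has at most one node, so a decomposition D₁ + D₂ would have D₁D₂ ≤ 1. But the Hodge index theorem on E_i gives

D₁D₂ ≥ (D₁G)(D₂G)/G² ≥ m−1.

By (3), an integral curve Θ on *any* member of the pencil on W therefore satisfies D·Θ ≥ 0. Equality holds exactly when Θ misses 𝓔.

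Suppose the generic member contains a complete integral curve missing 𝓔. Its closure in W × ℙ¹ is flat over ℙ¹. Every fibre has D-degree zero, so every fibre misses 𝓔. The image of this closure in W is either a surface or the base curve of the pencil. By (a) and the choice of pencil, both meet 𝓔. This is a contradiction.

So D is positive on every curve of the generic member. Also D²G > 0 by (3). By the Nakai–Moishezon criterion, D is ample on the generic member, and hence on a general member Y. Thus Y∖𝓔 is affine.

Let X ⊂ V be the image of Y. It contains C, because Y is ample and the fibres of W → V over general points of C have positive dimension. The proper surjection Y∖𝓔 → X∖C has affine source, so it is finite. Hence X∖C is affine.

By (b), the pushforward of Y is linearly equivalent to a multiple of H on V. Since V is a normal complete intersection, this divisor is cut out by a form f_{r+1}. Then V(f₁,…,f_{r+1}) has support X. This proves Theorem A. ∎

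## 5. Proof of Corollary B

Put A_j = A/(f₁,…,f_j). These rings are Cohen–Macaulay, so H_I^i(A_j) = 0 for i < n−1−j.

We also have H_I^i(A_j) = 0 for i > n−1−j. For j = n−2 this holds because X∖C is affine. If it holds for j+1, then f_{j+1} acts injectively on the I-torsion modules H_I^i(A_j) with i > n−1−j, so they vanish.

We obtain exact sequences

0 → H_I^{n−2−j}(A_{j+1}) → H_I^{n−1−j}(A_j) → H_I^{n−1−j}(A_j) → 0,

in which the last nonzero map is multiplication by f_{j+1}. They show that f₁,…,f_{n−2} is coregular.

Localizing at a minimal prime of I and applying Matlis duality turns a coregular sequence into a regular sequence in a ring of dimension n−1. So the codepth is at most n−1. For a set-theoretic complete intersection it equals n−1, by [HP, Theorem 3.1]. The converse is the following form of that theorem, in which the sequence is not assumed to be regular.

**Lemma 3.** *Let J be a proper homogeneous ideal of a standard graded ring B, with H_J^i(B) = 0 for i ≠ c. If g₁,…,g_c ∈ J is coregular for H_J^c(B), then √(g) = √J.*

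*Proof.* By [HP, Theorem 2.6], the complex RΓ_J(K_•(g;B)) ≅ K^•(g;H_J^c(B)) has no cohomology in positive degrees. This remains true after derived tensor product with B/(g). Now B/(g) is a direct summand of K_•(g;B/(g)), so H_J^i(B/(g)) = 0 for i > 0. By [HP, Lemma 3.2], B/(g) is supported on V(J). ∎

## 6. Proof of Theorem C

Put U = X∖C. In this section M denotes H_J²(B) = ⊕_j H¹(U,𝒪(j)).

If forms f, g ∈ J have finitely many common zeros on U, let 𝔞(f,g) ⊂ 𝒪_X be the ideal that equals (f,g) on U and is trivial near C. For an ideal 𝔞 of finite colength and an integral curve Θ ⊂ X, let 𝔞·Θ be the degree of the divisor defined by 𝔞 on the normalization of Θ.

### 6.1. A numerical criterion

The next lemma shows that two equations need not cut out C exactly. It is enough that their residual intersection be small in the sense of the s-invariant of Cutkosky, Ein and Lazarsfeld (see [La, §5.4]).

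**Lemma 4.** *Suppose there are f, g as above and b ≥ 0 such that 𝔞(f,g)·Θ ≤ b deg Θ for all Θ, and*

b(1/deg f + 1/deg g) < 1.

*Then M is quasi-cyclic.*

*Proof.* Write 𝔞 = 𝔞(f,g), d₁ = deg f and d₂ = deg g. The forms f_t = f^{d₂t} and g_t = g^{d₁t} both have degree δ = d₁d₂t. The ideal 𝔞_t = 𝔞(f_t,g_t) contains 𝔞^{(d₁+d₂)t}.

Let E be the exceptional divisor of the blow-up of 𝔞. The hypothesis says that bH − E is nef. Hence d₁d₂H − (d₁+d₂)E is ample. For fixed j and t ≫ 0, relative and absolute Serre vanishing give

H¹(X, 𝔞^{(d₁+d₂)t}(j+δ)) = 0.

So H⁰(X,𝒪(j+δ)) surjects onto H⁰((𝒪/𝔞_t)(j+δ)). Consequently

H¹(U,𝔞_t(j+δ)) → M_{j+δ} is injective.  (4)

Since X is Cohen–Macaulay, the Koszul sequence

0 → 𝒪(j−δ) → 𝒪(j)² → 𝔞_t(j+δ) → 0

is exact on U. Given m₁, m₂ ∈ M_j, take t large enough that f_t and g_t also kill both. By (4), the pair (m₁,m₂) maps to zero in H¹(U,𝔞_t(j+δ)). Hence there is α ∈ M_{j−δ} with f_tα = m₁ and g_tα = m₂.

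The same t serves for finitely many pairs in M_j. By repeated pairing, any finite subset of M_j lies in a cyclic graded submodule.

Finally, U has no complete two-dimensional component. By Lichtenbaum's theorem, H_J^i(B) = 0 for i ≥ 3. So H_J² is right exact, and M/B₊M = H_J²(k) = 0. Thus M_j = B₁M_{j−1} for all j. It follows that every finite subset of M lies in a submodule generated by finitely many elements of a single degree, and so in a cyclic graded submodule. Since M is countably generated, it is quasi-cyclic. ∎

We now construct f and g.

### 6.2. A pencil

Choose p, q ∈ J of the same degree a such that Q = U ∩ V(p,q) is finite. If Q is empty, Lemma 4 applies with b = 0. So assume Q ≠ ∅, and put 𝔮 = 𝔞(p,q). We always have 𝔮·Θ ≤ a deg Θ.

We claim that there are ε with 0 < ε ≤ a/2 and a finite set 𝓑 of curves such that

𝔮·Θ ≤ (a−ε) deg Θ for all Θ ∉ 𝓑.  (5)

Take the normalized blow-up of (p,q) on a component of X_red. There aH = F + E_Q + E_C, where F is the pencil class and E_Q, E_C are disjoint effective divisors over Q and C. We have E_C ≠ 0 because the component meets C. The effective class L = aH − E_Q = F + E_C satisfies

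L² = (F + aH)·E_C > 0,

since F² = 0 and F + aH is ample. So L is big. For small rational ε > 0, the class L − εH is ℚ-effective, hence nonnegative on all but finitely many curves. This proves (5).

For all but finitely many λ ∈ k, the scheme D_λ = V(p−λq) is Cohen–Macaulay of dimension one and degree Δ = a deg X, and contains no member of 𝓑 that meets U. We use only such λ.

Every component Θ of D_λ meets C. Otherwise 𝔮·Θ = a deg Θ, contrary to (5).

### 6.3. Forms with few zeros on a fibre

**Lemma 5.** *Put γ = Δ³. Fix λ. For all sufficiently large e and every finite set S ⊂ U, there is a form in J_e whose zero scheme on D_λ ∩ U avoids S and has length at most γ.*

*Proof.* Let D′ be the reduced union of the components of D_λ not contained in C.

A line bundle 𝓝 of degree Δ² on every component of D′ is globally generated. This follows from a standard duality argument (cf. [CFHR]). If H¹(𝔪_x𝓝) ≠ 0, there is a nonzero map 𝔪_x𝓝 → ω_{D′}. It induces an injection 𝔪_x𝒪_T ⊗ 𝓝 → ω_T on some subcurve T. Comparing Euler characteristics gives deg 𝓝|_T ≤ 2p_a(T) − 1. But p_a(T) ≤ (Δ−1)(Δ−2)/2 by projection to a plane, a contradiction.

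At a point of D′, any sufficiently large orders of vanishing on the branches are realized by an element of the conductor. Every component of D′ meets C. So for e ≫ 0 there is an effective Cartier divisor Ξ on D′, supported on C and containing the scheme C ∩ D′, such that 𝒪(e)(−Ξ) has degree Δ² on every component.

Take a general section of this bundle and extend it by zero on C. For e ≫ 0, Serre vanishing lifts it to a form in J_e. This form does not vanish on S ∩ D_λ. On each component of D′ it has at most Δ² zeros in U, counted with multiplicity. The multiplicities of the components of D_λ sum to at most Δ. As D_λ is Cohen–Macaulay, the zero scheme has length at most Δ³. ∎

### 6.4. Spreading out the zeros

Take r = ρ² distinct values λ₁,…,λ_r, divided into ρ blocks of size ρ. Put p_i = p − λ_iq and D_i = V(p_i). For a common degree e ≫ 0, we choose forms g_i successively by Lemma 5. We require their zero schemes Σ_i ⊂ D_i ∩ U to avoid Q, so the Σ_i are disjoint.

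After completing a block, choose a form P of degree ⌈√(2γρ)⌉ that vanishes at its at most γρ points, but on no component of X. Such a form can be pulled back along a finite linear projection X → ℙ². Require each later Σ_i to avoid the components of V(P) that are not contained in D_i. This excludes only finitely many points of D_i.

Let 𝔟_i be the ideal of Σ_i. It contains 𝔪_x^γ at each point x of Σ_i. For an integral curve Θ ⊄ C, we bound Σ_i 𝔟_i·Θ block by block.

- A block whose form P does not vanish on Θ contributes at most γ deg P deg Θ.
- The first block whose form vanishes on Θ contributes at most γ²ρ deg Θ.
- After that block, Θ meets Σ_i only if Θ ⊂ D_i. This happens for at most one i, which contributes at most γ² deg Θ.

The total is O(ρ^{3/2}) deg Θ, with a constant depending only on γ. Choosing ρ ≥ 2 large at the outset, we obtain

Σ_i 𝔟_i·Θ ≤ (εr/2) deg Θ for all Θ.  (6)

### 6.5. The two forms

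For general nonzero constants c_i, put

f = (p₁⋯p_r)²,  g = Σ_i c_i g_i ∏_{j≠i} p_j.

Their common zeros on U are Q and the Σ_i. Let 𝔞 = 𝔞(f,g). Near Σ_i we have 𝔞 = (p_i², g) ⊃ 𝔟_i².

Let v be the order function of a branch of Θ at a point of Q, and put ν = v(𝔮). At most one p_i has v(p_i) > ν. If none does, then v(f) = 2rν. If one does, then v(g) = (r−1)ν, because the g_i are units at Q. In both cases v(𝔞) ≤ 2rν. For Θ ∉ 𝓑, inequalities (5) and (6) now give

𝔞·Θ ≤ (2r(a−ε) + εr) deg Θ = (2a−ε)r deg Θ.

The curves in 𝓑 have finitely many branches at Q. Since the c_i are general, v(g) = (r−1)ν on each of these branches. So for Θ ∈ 𝓑,

𝔞·Θ ≤ (ra + εr) deg Θ ≤ (2a−ε)r deg Θ.

Thus we may take b = (2a−ε)r. This is less than deg f = 2ar, and is independent of e. Since deg g = e + (r−1)a, the inequality in Lemma 4 holds for e ≫ 0. This proves the first assertion of Theorem C.

For the second assertion take B = A/hA. Every component of V(h) ⊂ ℙ³ meets the given curve. ∎

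## 7. A quasi-cyclic module of codepth one in codimension two

Let X = Proj B be a smooth complex quartic surface in ℙ³. Some point x ∈ X is not cut out set-theoretically by two forms. Otherwise every point would be proportional to H² in CH₀(X)_ℚ, contrary to Mumford's theorem [Mu]. This argument also appears in [RV, §4].

Let J be the ideal of such a point. It is a prime of height two in a normal hypersurface ring, and H_J^i(B) = 0 for i ≠ 2. By Theorem C, the module H_J²(B) is quasi-cyclic.

A general linear form in J cuts out an irreducible curve, which becomes affine on removing x. That form is therefore coregular. By Lemma 3 there is no coregular sequence of length two. So H_J²(B) is quasi-cyclic of codepth exactly one. In particular, the conclusion of Theorem C cannot be strengthened to codepth two.
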